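# A RIGOROUS ENVELOPE-FUNCTION APPROACH FOR A ONE-DIMENSIONAL CRYSTAL OF SINGLE NEGATIVE LAYERS, VALID IN THE PRESENCE OF SHOCKS

Claude

*Autonomous unpublished manuscript*

**Abstract:**

The envelope description of a one-dimensional crystal of epsilon-negative and mu-negative Drude layers with an instantaneous Kerr response is derived from Maxwell's equations with error bounds. The effective parameters at the edges of the zero-$\phi$ gap are found in closed form, and they correct earlier expressions. For a circularly polarized carrier, the approximation is proved for every energy-admissible weak solution that starts close enough to it in energy, so that shocks and large localized spikes are allowed. Plane polarized waves are also treated. In the gap below the left-handed band, a self-focusing crystal is shown to support solitons of every angular momentum which are orbitally stable for all time.

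## 1. INTRODUCTION

A stack of alternating epsilon-negative (ENG) and mu-negative (MNG) layers transmits waves although each layer is opaque, and it has a gap in which the Bloch phase vanishes, the zero-$\phi$ gap [1]. Ali and Abdullah [2,3] applied the envelope function approach of de Sterke and Sipe [4] to this structure. They wrote the field as a principal term and a companion term, obtained a nonlinear Schrödinger (NLS) equation, and concluded that the envelope sees a left-handed medium which supports gap solitons. The derivation is formal. Solitons in the stop band of a homogeneous metamaterial were studied by Longhi [5], who tested their stability numerically.

Rigorous envelope approximations are known for semilinear periodic wave equations [6,7] and for smooth waves in nonlinear photonic crystals [8,9]. The closest result for Maxwell's equations with a material interface is due to Dohnal, Schnaubelt and Tietz [10]. It treats a wave packet of amplitude $s$ guided by one interface between dielectrics. The data must be piecewise in $H^3$ and satisfy nonlinear compatibility conditions, and the error exponent in $s$ is any number below $3/2$.

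Smoothness is a real restriction, because an instantaneous Kerr response makes the equations quasilinear. Simpson and Weinstein [11] pointed out that a layered structure does not prevent shocks, and asked whether nonlinear periodic hyperbolic systems have stable coherent structures. The existence theory of gap solitons [12] does not address stability. Weakly nonlinear geometric optics has been justified for solutions with shocks [13], but in nondispersive systems. We know of no earlier justification of the NLS approximation for weak solutions of Maxwell's equations, and of no proof that a gap soliton of these equations is stable against perturbations which produce shocks.

Here we obtain results of both kinds for the ENG–MNG crystal.

* For circular polarization, the principal and companion terms approximate **every** admissible solution with nearby data, with an error of order $s^{5/2}$ in addition to the initial error, over the NLS time scale $s^{-2}$ (Theorem 1). Only the $L^2$ size of the perturbation is restricted.
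* The same accuracy holds for a strong plane polarized solution, in a class of crystals that includes the one in [2] (Theorem 2).
* In the gap below the left-handed band, solitons of arbitrary size are orbitally stable for all time among admissible solutions (Theorem 3).

We use the relative entropy method of Dafermos and DiPerna [14], the measure-valued framework of Demoulini, Stuart and Tzavaras [15], and the variational stability method of Cazenave and Lions [16]. The new step rests on the fact that shocks dissipate energy but conserve angular momentum. This allows the relative energy to be taken in a frame rotating with the carrier, where it grows slowly. In a finite gap it is not positive, and a separate estimate on a bounded part of the spectrum repairs this.

Section 2 describes the model and section 3 constructs the envelope approximation. Linear and nonlinear propagation are treated in sections 4 and 5, and section 6 contains the conclusions.

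## 2. The Mathematical Model.

The ENG layers 'a' have width $d_a$ and the MNG layers 'b' have width $d_b\ne d_a$. The period is $d=d_a+d_b$, the origin is the centre of an ENG layer, and $c=1$. As in [2],

$$\varepsilon_a=\mu_b=1-\omega_p^2/\omega^2,\qquad \mu_a=\varepsilon_b=1 .$$

We write transverse vectors as complex numbers, $E=E_y+iE_z$. The electric and magnetic Drude currents are $i\omega_pP$ and $i\omega_pM$, where $P$ is supported in the layers 'a' and $M$ in the layers 'b'. With $U=(D,H,P,M)$ and $V=(E,H,P,M)$, Maxwell's equations are

$$i\,\partial_tU=LV,\qquad LV=\big(-H'+\omega_pP,\ E'+\omega_pM,\ \omega_pE|_a,\ \omega_pH|_b\big). \tag{1}$$

Here $D$ is the instantaneous part of the displacement. We work in the $L^2$ space $\mathcal Y$ of such fields, with the real scalar product $(U,Y)=\mathrm{Re}\int\bar U\cdot Y\,dx$. The operator $L$ is self-adjoint on the domain $E,H\in H^1(\mathbb R)$, which incorporates the interface conditions.

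In each type of layer the Kerr law is

$$E=\mathcal E(D)=g(|D|^2)D,\qquad g(\rho)=1-\chi\rho+O(\rho^2), \tag{2}$$

with $g$ smooth. Thus $D=E+\chi|E|^2E+O(|E|^5)$. The constants $\chi=\chi_a,\chi_b$ may have either sign or vanish. We assume that the Hessian of $W(D)=\frac12\int_0^{|D|^2}g$ lies between two positive constants, so that the response saturates. It may be exactly cubic on any bounded range of fields on which the cubic law has a positive derivative. The energy

$$\mathcal H(U)=\int\Big[W(D)+\tfrac12\big(|H|^2+|P|^2+|M|^2\big)\Big]dx$$

is uniformly convex, and $V=\nabla\mathcal H(U)$.

**2a) The dispersion relation.**

A linear wave proportional to $e^{-i\omega t}$ obeys $E'=\omega\mu H$ and $H'=-\omega\varepsilon E$. For $0<\omega<\omega_p$ put

$$\kappa=\sqrt{\omega_p^2-\omega^2},\quad z=\kappa/\omega,\quad c_j=\cosh(\kappa d_j/2),\quad t_j=\tanh(\kappa d_j/2).$$

The matrix that carries $(E,H)$ from $x=0$ to $x=d/2$ is

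$$T=c_ac_b\begin{pmatrix}1-z^2t_at_b&(t_a-z^2t_b)/z\\ (z^2t_a-t_b)/z&1-t_at_b/z^2\end{pmatrix}.$$

Since the cell is symmetric, the known dispersion relation [1,2] factorizes:

$$\cos qd=\Delta(\omega)=1+2T_{12}T_{21}=2T_{11}T_{22}-1. \tag{3}$$

We have $\partial_\kappa\ln z^2=2\omega_p^2/(\kappa\omega^2)>2/\kappa$ and $0<\partial_\kappa\ln t_j=d_j/\sinh\kappa d_j<1/\kappa$. Hence $z^2t_a/t_b$, $z^2t_b/t_a$ and $z^2t_at_b$ increase strictly from $0$ to $\infty$ with $\kappa$. Each of the equations

$$z^2=(t_b/t_a)^\sigma,\qquad\sigma=\pm1, \tag{4}$$

therefore has one root. One root has $z>1$ and the other has $z<1$. We call them $\omega_-<\omega_p/\sqrt2<\omega_+$. They are the edges of the zero-$\phi$ gap.

The equation $T_{11}=0$ has one root $\omega_0$, and $\omega_0<\omega_-$ because $t_j<1$. On $(0,\omega_0)$ we have $T_{11}<0<T_{22}$, so this interval is also a gap. The interval $[\omega_0,\omega_-]$ is a pass band.

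As $\Delta$ is even, $0$ is the only spectral point of $L$ in $(-\omega_0,\omega_0)$. So the range $\mathcal X$ of $L$ is closed. Let $\Pi$ be the orthogonal projection on $\mathcal X$, and let $L^{-1}$ be the inverse on $\mathcal X$, extended by zero. Its norm is at most $1/\omega_0$.

The kernel of $L$ consists of the fields with $E|_a=0$, $H|_b=0$, $P=H'/\omega_p$ and $M=-E'/\omega_p$. Taking the orthogonal complement shows that $\mathcal X$ is defined by the London relations

$$P'=\omega_pH\ \text{ inside 'a'},\qquad M'=-\omega_pD\ \text{ inside 'b'}.$$

These are preserved by Eq. (1), and they hold whenever the layers were excited from rest. They imply that all four components of $L^{-1}U$ are controlled in $H^1$ on each layer. Hence $L^{-1}$ is compact from $\mathcal Y$ to $L^2_{loc}$. The angular momentum about the $x$ axis is, up to a constant factor,

$$Q(U)=(U,L^{-1}U).$$

**2b) Admissible solutions.**

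An *admissible solution* is a bounded, weakly continuous curve $U(t)\in\mathcal X$, together with a measurable family of probability measures $\nu_{t,x}$ on $\mathbb C$ with mean $D(t,x)$, such that:

(i) Eq. (1) holds weakly with $E=\langle\nu,\mathcal E\rangle$.

(ii) $\mathcal H_\nu(t)\le\mathcal H(U(0))$ for almost every $t$, where $\mathcal H_\nu$ is the energy with $W(D)$ replaced by $\langle\nu,W\rangle$.

(iii) $Q(U(t))=Q(U(0))$.

Ordinary weak solutions, including those with shocks, correspond to Dirac measures. General measures are allowed so that global existence can be guaranteed.

**Lemma 1.** *An ordinary weak solution in $\mathcal X$ that satisfies (ii) also satisfies (iii). Every $U(0)\in\mathcal X$ gives rise to an admissible solution for all $t\ge0$.*

*Proof.* The field $Z=L^{-1}U$ obeys $Z_t=-i\Pi V$, so it is Lipschitz in time. We have

$$Q(U(t'))-Q(U(t))=\big(U(t')+U(t),\,Z(t')-Z(t)\big).$$

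Thus $Q$ is Lipschitz, with derivative $2(U,-iV)$ almost everywhere. This vanishes for an ordinary weak solution, since $\bar DE$ is real.

For existence we use implicit time steps, as in [15]:

$$U^{n+1}+ihLV^{n+1}=U^n,\qquad V^{n+1}=\nabla\mathcal H(U^{n+1}).$$

Each step is uniquely solvable, because $V\mapsto U$ is Lipschitz and strongly monotone and $iL$ is skew-adjoint. All $U^n$ lie in $\mathcal X$. By convexity, the energy densities $w^n$ satisfy

$$w^{n+1}-w^n+c|U^{n+1}-U^n|^2\le h\,\partial_x\mathrm{Im}(\bar HE)^{n+1}.$$

So the energy decreases and $\sum\|U^{n+1}-U^n\|^2\le C$. Multiplying by a cut-off shows that the energy in $|x|>2R$ at time $t=nh$ exceeds the initial energy in $|x|>R$ by at most $Ct/R$.

Since $(U^{n+1},iV^{n+1})=0$, we have

$$|Q(U^{n+1})-Q(U^n)|=|Q(U^{n+1}-U^n)|\le Ch\|U^{n+1}-U^n\| .$$

The total change of $Q$ is therefore $O(\sqrt{th})$.

The increments of $L^{-1}U^n$ are $O(h)$. Along a sequence $h\to0$, the piecewise constant interpolants thus converge weakly, at every $t$, to a weakly continuous limit. Let $\nu$ be the Young measure of their first components. Then (i) holds because $\mathcal E$ grows linearly, and (ii) holds by lower semicontinuity. The tail bound and the local compactness of $L^{-1}$ give (iii). ∎

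## 3. The Theoretical Approach.

Let $\omega$ be one of $\omega_-,\omega_+,\omega_0$. Let $L_0$ be $L$ on one period, with periodic conditions for $\omega_\pm$ and antiperiodic conditions for $\omega_0$. The coefficient of $\partial_x$ in $L$ is the matrix $S(E,H,P,M)=(-H,E,0,0)$.

The reflection $(E,H,P,M)(x)\mapsto(E,-H,P,-M)(-x)$ commutes with $L_0$ and anticommutes with $S$. Even and odd periodic eigenfunctions correspond to $T_{21}=0$ and $T_{12}=0$. Even and odd antiperiodic ones correspond to $T_{11}=0$ and $T_{22}=0$. Hence $\omega$ is a simple eigenvalue. Its real eigenfunction $\Phi$ has parity $\sigma$, given by Eq. (4) at $\omega_\pm$ and equal to $+1$ at $\omega_0$.

Eliminating $P$ and $M$ reduces $L_0-\omega$ to an ordinary differential operator, so it is invertible on $\Phi^\perp$. Since $S\Phi$ has parity $-\sigma$, we can define

$$\Psi=-(L_0-\omega)^{-1}S\Phi,$$

which is real and has parity $-\sigma$. The electric components of $\Phi$ and $\Psi$ are denoted by $\varphi$ and $\psi$.

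**3a) The Bloch functions at the edges of the zero-$\phi$ gap.**

Normalize $\varphi(d_a/2)=1$, and measure $y$ from the centre of the layer $j$. Then $|\varphi|=\cosh\kappa y/\cosh(\kappa d_j/2)$ for $\sigma=1$, and $|\varphi|=|\sinh\kappa y|/\sinh(\kappa d_j/2)$ for $\sigma=-1$. Integration gives

$$\int_{\text{layer }j}\varphi^4dx=J_j=\frac{\sinh2\kappa d_j+8\sigma\sinh\kappa d_j+6\kappa d_j}{4\kappa(\cosh\kappa d_j+\sigma)^2}. \tag{5}$$

Next we compute $N=\int_0^d|\Phi|^2dx$. Define the positive number

$$\Gamma=\frac{2\omega_p^2}{\kappa\omega^2}+\sigma\Big(\frac{d_a}{\sinh\kappa d_a}-\frac{d_b}{\sinh\kappa d_b}\Big).$$

A dot denotes $\partial_\omega$. From Eq. (4) and $\dot\kappa=-1/z$ we find

$$\dot T_{21}=-c_ac_bt_a\Gamma,\ \ T_{11}=c_a/c_b\quad(\sigma=1),\qquad \dot T_{12}=c_ac_bt_b\Gamma,\ \ T_{22}=c_a/c_b\quad(\sigma=-1). \tag{6}$$

A real solution of the linear equations satisfies

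$$(\dot EH-E\dot H)'=\partial_\omega(\omega\varepsilon)E^2+\partial_\omega(\omega\mu)H^2=E^2+H^2+P^2+M^2 .$$

For the solutions starting from $(1,0)$ and $(0,1)$, the integrals over $[0,d/2]$ are $-T_{11}\dot T_{21}$ and $T_{22}\dot T_{12}$. The corresponding values of $E(d_a/2)^2$ are $c_a^2$ and $c_a^2t_at_b$. Therefore

$$N=2\,\Gamma\,t_a^{\,\sigma}. \tag{7}$$

**3b) The envelope function.**

Put $U=e^{-i\omega t}u$ and $V=e^{-i\omega t}v$, so that $iu_t+\omega u=Lv$. With $\xi=sx$, $\tau=s^2t$ and $s\ll1$, we seek $\tilde v=\sum_{k=1}^4s^kv_k(x,\xi,\tau)$. The first two orders are solved by

$$v_1=A(\xi,\tau)\Phi,\qquad v_2=A_\xi\Psi.$$

With $\mathbf e=(1,0,0,0)$, the next two orders are

$$(L_0-\omega)v_3=i\partial_\tau v_1-S\partial_\xi v_2+\omega\chi\varphi^3|A|^2A\,\mathbf e, \tag{8}$$

$$(L_0-\omega)v_4=i\partial_\tau v_2-S\partial_\xi v_3+\omega\chi\varphi^2\psi\,\partial_\xi(|A|^2A)\,\mathbf e. \tag{9}$$

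Eq. (8) is solvable exactly when

$$iA_\tau+\tfrac12\beta A_{\xi\xi}+\alpha|A|^2A=0,\qquad \beta=-\frac2N\int_0^d\Phi\cdot S\Psi\,dx,\quad \alpha=\frac\omega N\int_0^d\chi\varphi^4dx. \tag{10}$$

We choose $v_3\perp\Phi$, and then $v_3$ has parity $\sigma$ in $x$. Every term on the right of Eq. (9) has parity $-\sigma$, so Eq. (9) is solvable without a further condition. At the edges of the zero-$\phi$ gap,

$$\alpha=\frac{\omega\,(\chi_aJ_a+\chi_bJ_b)}{2\,\Gamma\,t_a^{\,\sigma}}. \tag{11}$$

We take $A(\cdot,0)$ in every Sobolev space $H^k(\mathbb R)$. The conservation laws of the cubic NLS equation [17] then bound all these norms uniformly in $\tau$. Constants below may depend on $A$ and on the crystal, but not on $s$.

**3c) The field and its residual.**

The sum of the principal and companion terms is

$$U_{env}=e^{-i\omega t}\big(sA\Phi+s^2A_\xi\Psi\big). \tag{12}$$

The two terms have norms of order $s^{1/2}$ and $s^{3/2}$. Let $\tilde V=e^{-i\omega t}\tilde v$, and let $\tilde U=e^{-i\omega t}\tilde u$ be related to $\tilde V$ by the exact law (2).

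The residual $f=i\tilde U_t-L\tilde V$ and its time derivatives are bounded by $s^5$ times square integrable functions of $sx$. Hence

$$\|\partial_t^kf\|\le Cs^{9/2}\quad(k\le2),\qquad\|\tilde U-U_{env}\|\le Cs^{5/2}. \tag{13}$$

Eq. (12) is circularly polarized. Plane polarized fields are the fixed points of $\mathcal C(E,H,P,M)=(\bar E,-\bar H,-\bar P,\bar M)$, which anticommutes with $L$ and preserves Eq. (1). For these we take

$$\tilde V=(1+\mathcal C)\big[e^{-i\omega t}\tilde v+e^{-3i\omega t}(s^3w_3+s^4w_4)\big].$$

In Eqs. (8)–(11), $\chi$ is now replaced by $3\chi$. The third harmonic, with the original $\chi$, is determined by

$$(L_0-3\omega)w_3=3\omega\chi\varphi^3A^3\mathbf e,\qquad (L_0-3\omega)w_4=-S\partial_\xi w_3+3\omega\chi\varphi^2\psi\,\partial_\xi(A^3)\,\mathbf e .$$

If $3\omega$ is not an eigenvalue of $L_0$, these equations are solvable, and Eq. (13) holds with $(1+\mathcal C)U_{env}$ in place of $U_{env}$.

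## 4. Linear Wave Propagation.

Second order perturbation theory for $L_0+iqS$ shows that the band near the edge is $\omega+\frac12\beta q^2+o(q^2)$, with $q$ measured from the edge. Eq. (3) then gives $\beta=-d^2/\dot\Delta$ at $\omega_\pm$, and $\beta=d^2/\dot\Delta>0$ at $\omega_0$. Inserting Eqs. (4) and (6), we obtain at both edges of the zero-$\phi$ gap

$$\beta=\frac{2d^2z^3}{(1-z^4)\,\Gamma\,\sinh\kappa d_a\,\sinh\kappa d_b}. \tag{14}$$

Thus $\beta<0$ at $\omega_-$ and $\beta>0$ at $\omega_+$, for all unequal widths. The group velocity $\beta q$ is opposite to the phase velocity only at the lower edge. The left-handed behaviour found in [2] therefore belongs to the band below the gap, as transmission-line models also indicate [18].

As a check, let $\omega_pd\to0$ with $\sigma=1$. Eqs. (11) and (14) become $\alpha=\omega(\chi_ad_a+\chi_bd_b)/2d$ and $\beta=d_a/[\omega(d_a-d_b)]$. These are the values for a homogeneous medium with the averaged $\varepsilon$, $\mu$ and $\chi$.

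The linear spectrum also decides the third harmonic condition. For a frequency $\lambda>\omega_p$ put $\kappa=ik$. The entries of $T$ then satisfy $T_{12}>0>T_{21}$ whenever $k\max d_j<\pi$, and so $\Delta(\lambda)<1$. By concavity of $\tanh$, Eq. (4) gives $z^2\le\max d_j/\min d_j$. Consequently $3\omega_\pm$ is not an eigenvalue of $L_0$ if

$$\max d_j<8\min d_j,\qquad\sqrt8\,\omega_p\max d_j<\pi. \tag{15}$$

The crystal of [2] has $d_a/d_b=7/3$ and $\omega_pd_a=0.77$, and it satisfies both conditions.

## 5. Nonlinear Wave Propagation.

**5a) Circular polarization.**

**Theorem 1.** *Let $\omega\in\{\omega_-,\omega_+,\omega_0\}$ and let $A$ solve Eq. (10). There is a constant $C$ such that, for small $s$, every admissible solution with $\|U(0)-U_{env}(0)\|\le\delta$ satisfies*

$$\|U(t)-U_{env}(t)\|\le C(\delta+s^{5/2})\,e^{Cs^2t} \tag{16}$$

*as long as the right side is at most $s^2$.*

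In particular, for any $\tau_0$ the error is $O(\delta+s^{5/2})$ on $0\le t\le\tau_0/s^2$, provided $s$ and $\delta/s^2$ are small. It is then smaller than the companion term. For $\delta=O(s^{5/2})$ the estimate lasts for a time of order $s^{-2}|\ln s|$. No non-resonance condition is required. The perturbation may be discontinuous and arbitrarily large pointwise.

*Proof.* We work in the rotating frame, with $\nu$ and $f$ rotated accordingly. There

$$i\tilde u_t=L\tilde v-\omega\tilde u+f,\qquad\|\tilde D\|_\infty\le Cs,\quad\|\tilde D_t\|_\infty\le Cs^3,\quad\|\tilde u_{tt}\|\le Cs^{9/2}.$$

Applying $1-\Pi$ to this equation and to its time derivative gives

$$\omega(1-\Pi)\tilde u=(1-\Pi)\big(f-if_t/\omega-\tilde u_{tt}/\omega\big)=O(s^{9/2}). \tag{17}$$

This also shows that data in $\mathcal X$ with $\delta=O(s^{5/2})$ exist.

Put $G=v-\omega L^{-1}u$ and $\tilde G=\tilde v-\omega L^{-1}\tilde u$. Then

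$$iu_t=LG\ \text{ weakly},\qquad i\tilde u_t=L\tilde G+f_1,\qquad\|f_1\|\le Cs^{9/2},$$

where $f_1=f-\omega(1-\Pi)\tilde u$. Let $r=u-\tilde u$, and let $\zeta$ be the variable of $\nu$. Define $\eta\ge\|r\|$ by

$$\eta^2=\int\Big[\langle\nu,|\zeta-\tilde D|^2\rangle+|H-\tilde H|^2+|P-\tilde P|^2+|M-\tilde M|^2\Big]dx .$$

Since $\mathcal E$ is smooth and globally Lipschitz, the Taylor remainder

$$\vartheta=\big\langle\nu,\ \mathcal E(\zeta)-\mathcal E(\tilde D)-\mathcal E'(\tilde D)(\zeta-\tilde D)\big\rangle$$

satisfies $\|\vartheta\|_{L^1}\le C\eta^2$, whatever the size of $\zeta$.

*Step 1: the relative energy.* Let $F=\mathcal H-\frac\omega2Q$ and

$$R=\Big[\mathcal H_\nu-\tfrac\omega2Q(u)\Big]-F(\tilde u)-(\tilde G,r)=\mathcal H_\nu-\mathcal H(\tilde u)-(\tilde v,r)-\tfrac\omega2Q(r).$$

By (ii) and (iii), the square bracket does not exceed $F(u(0))$. The other two terms can be differentiated using the weak equation, because $\tilde G$ lies in the domain of $L$. Their derivative is

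$$-(\tilde G_t,r)-(G,iL\tilde G).$$

Now $iL\tilde G=-\tilde u_t-if_1$ and $(\tilde G,iL\tilde G)=0$. The derivative therefore equals

$$-(\tilde G_t,r)+(G-\tilde G,\ \tilde u_t+if_1)=(\vartheta\mathbf e,\tilde u_t)+(G-\tilde G,if_1).$$

In the last equality the terms containing $L^{-1}\tilde u_t$ cancel, and the Hessian of $\mathcal H$ is symmetric. As $\|G-\tilde G\|\le C\eta$, we get for almost every $t$

$$R(t)\le C\|r(0)\|^2+C\int_0^t\big(s^3\eta^2+s^{9/2}\eta\big)dt'. \tag{18}$$

*Step 2: the negative directions.* Uniform convexity gives $R\ge c_0\eta^2-\frac\omega2Q(r)$ with $c_0>0$. Let $\Pi_\Lambda$ be the spectral projection of $L$ on $(0,\Lambda]$, where $\Lambda=\omega/c_0$, and put $y=\Pi_\Lambda r$. The spectral theorem gives $Q(r)\le\|y\|^2/\omega_0+\|r\|^2/\Lambda$. Hence

$$\eta^2\le C\big(R+\|y\|^2\big). \tag{19}$$

The component $y$ obeys

$$iy_t=(L-\omega)y+L\Pi_\Lambda\big[\big((\mathcal E'(\tilde D)-1)(D-\tilde D)+\vartheta\big)\mathbf e\big]-\Pi_\Lambda f .$$

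Here $|\mathcal E'(\tilde D)-1|\le Cs^2$. The first component of $L\Pi_\Lambda Y$ is bounded in $H^1$, and so in $L^\infty$, by $C\|Y\|$. By duality, $\|L\Pi_\Lambda(\vartheta\mathbf e)\|\le C\|\vartheta\|_{L^1}$. Since $L-\omega$ generates a unitary group,

$$\|y(t)\|\le\|r(0)\|+C\int_0^t\big(s^2\eta+\eta^2+s^{9/2}\big)dt'. \tag{20}$$

*Step 3: conclusion.* Let $\eta_*(t)$ be the essential supremum of $\eta$ on $[0,t]$, and let

$$m(t)=\delta+s^{5/2}+\int_0^t\big(s^2\eta_*+\eta_*^2+s^{9/2}\big)dt'.$$

Eqs. (13) and (18)–(20) give $\eta_*^2\le C(m^2+\eta_*m)$, and so $\eta_*\le Cm$. Thus $m'\le C(s^2m+m^2)$. While $m\le s^2$, it follows that $m\le(\delta+s^{5/2})e^{2Cs^2t}$. A continuity argument and Eq. (13) give Eq. (16) for almost every $t$. Weak continuity extends it to every $t$. ∎

**5b) Plane polarization.**

**Theorem 2.** *Suppose that $3\omega$ is not an eigenvalue of $L_0$, which holds at $\omega_\pm$ under Eq. (15). Let $A$ solve Eq. (10) with $3\alpha$ in place of $\alpha$. For every $\tau_0$ and all small $s$, Eq. (1) has a plane polarized strong solution on $[0,\tau_0/s^2]$ with*

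$$\|U-(1+\mathcal C)U_{env}\|\le Cs^{5/2},\qquad\|D\|_\infty\le Cs .$$

*Moreover, every weak solution in $\mathcal Y$ that obeys (ii) and $|D|\le C_1s$, and has initial error $\delta$, has error at most $C(\delta+s^{5/2})$ on this interval. The constants depend on $\tau_0$ and $C_1$.*

*Proof.* Write $U=\mathcal U(V)$ for the inverse of $\nabla\mathcal H$. Let $\Pi_K$ be the spectral projection on $[-K,K]$. Let $\theta(t)$ be smooth, equal to $0$ near $t=-1$ and to $1$ for $t\ge0$. We seek $V=\tilde V+Y$, with $Y$ in the range of $\Pi_K$, such that

$$i\,\Pi_K\partial_t\big[\mathcal U(V)-\mathcal U(\tilde V)\big]-LY=-\theta\,\Pi_Kf,\qquad Y(-1)=0. \tag{21}$$

On this range the first component $Y_1$ is controlled in $L^\infty$, and $\Pi_K\mathcal U'(V)\Pi_K$ is positive definite. So Eq. (21) is a smooth ordinary differential equation. It preserves $\mathcal CY=Y$. Put

$$n^2=\sum_{k=0}^2\big(\mathcal U'(V)\partial_t^kY,\ \partial_t^kY\big).$$

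Suppose that $\|Y_1\|_\infty+\|\partial_tY_1\|_\infty\le s$. The second derivative of the Kerr law is $O(s)$ at fields of size $s$, and $\partial_t^k\tilde E=O(s)$ uniformly. The chain rule then gives $\partial_t\,\mathcal U'(V)=O(s^2)$ and, for $k\le2$,

$$\big\|\partial_t^{k+1}[\mathcal U(V)-\mathcal U(\tilde V)]-\mathcal U'(V)\partial_t^{k+1}Y\big\|\le Cs^2n .$$

Here we use that no term contains $\partial_t^2Y$ more than once.

Differentiate Eq. (21) $k$ times and pair it with $i\partial_t^kY$. The term containing $L$ drops out, and we obtain $(n^2)'\le Cs^2n^2+Cs^{9/2}n$. Hence $n\le Cs^{5/2}$ for $t\le\tau_0/s^2$.

Eq. (21) and its derivative also give $\|LY\|+\|LY_t\|\le C(n+s^{9/2})$. So $Y_1$ and $\partial_tY_1$ are $O(s^{5/2})$ in $H^1$, and therefore in $L^\infty$. This improves the supposition, which consequently holds on the whole interval.

These bounds do not depend on $K$. Along a sequence $K\to\infty$, $Y$ converges weakly and $Y_1$ converges locally uniformly. The limit solves Eq. (1) for $t\ge0$, and Eq. (13) gives the stated error.

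For the last assertion, repeat Step 1 of Theorem 1 in the laboratory frame, with $F=\mathcal H$, $G=V$ and $f_1=f$. Now $R\ge c_0\eta^2$ and $\|\tilde D_t\|_\infty\le Cs$. The amplitude bound gives $\|\vartheta\|_{L^1}\le Cs\eta^2$. Eq. (18) thus holds with $s^2$ in place of $s^3$, and Gronwall's inequality completes the proof. ∎

**5c) Gap solitons.**

When $\alpha\beta>0$, Eq. (10) has the solution

$$A=\sqrt{\beta/\alpha}\ \mathrm{sech}\,\xi\ e^{i\beta\tau/2}.$$

Its total frequency $\omega-\frac12\beta s^2$ lies inside the gap, and Theorem 1 shows that it persists under rough perturbations on the time scale stated there. By Eqs. (11) and (14), such envelope solitons occur at $\omega_+$ if $\chi_aJ_a+\chi_bJ_b>0$, and at $\omega_-$ if this sum, evaluated there, is negative.

Both $J_a$ and $J_b$ are positive. **Moving the nonlinearity from the ENG layers to the MNG layers therefore does not reverse the sign of $\alpha$**, contrary to the conclusion of [2]. The reversal found there comes from the weight $\mu(x)$ in the nonlinear coefficient. That weight arises from a wave equation in which the discontinuous $\mu$ stands outside the spatial derivative, and it is absent from Eq. (10).

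In the gap $(0,\omega_0)$ we can remove both the smallness of the soliton and the limit on time.

**Theorem 3.** *Suppose that $g$ is nonincreasing in both layers and that $\chi_a+\chi_b>0$. For every $Q_0>0$, the set $\mathcal M$ of minimizers of $\mathcal H$ on $\{U\in\mathcal X:Q(U)=Q_0\}$ is nonempty. Each $U\in\mathcal M$ gives an exact solution $e^{-i\Omega t}U$ of Eq. (1) with $0<\Omega<\omega_0$. For every $\epsilon>0$ there is $\delta>0$ such that every admissible solution with $\mathrm{dist}(U(0),\mathcal M)<\delta$ satisfies $\mathrm{dist}(U(t),\mathcal M)<\epsilon$ for all $t\ge0$.*

*Proof.* Write the infimum as $\gamma Q_0$. It is positive, since $\mathcal H(U)\ge c\|U\|^2\ge c\,\omega_0Q(U)$.

*Step 1: $\gamma<\omega_0/2$.* Take $\Phi,\Psi$ at the edge $\omega_0$ and a nonzero test function $A$. Put

$$Y=\sqrt s\,\big[A(sx)\Phi+sA'(sx)\Psi\big].$$

Then $\|(L-\omega_0)Y\|=O(s^2)$. The field $U=LY/\omega_0$ lies in $\mathcal X$, and

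$$Q(U)=\frac{\|Y\|^2}{\omega_0}+O(s^2),\qquad\mathcal H(U)=\frac{\|Y\|^2}2-\frac s{4d}\int_0^d\chi\varphi^4dx\int|A|^4d\xi+o(s).$$

The coefficient of $s$ is nonzero, because $\varphi$ does not vanish identically in any layer. Multiplying $A$ by a constant, which has a positive limit as $s\to0$, we can arrange that $Q(U)=Q_0$. Then $\mathcal H(U)<\omega_0Q_0/2$ for small $s$.

*Step 2: scaling.* We claim that for $Y\in\mathcal X$,

$$\mathcal H(Y)\ge\gamma\min(Q(Y),Q_0), \tag{22}$$

$$\mathcal H(Y)>\gamma\max(Q(Y),0)\quad\text{if }Y\ne0\text{ and }Q(Y)<Q_0. \tag{23}$$

The case $Q(Y)\le0$ is clear. The case $Q(Y)\ge Q_0$ follows by scaling $Y$ down.

Otherwise put $\lambda^2=Q_0/Q(Y)>1$. Since $g$ is nonincreasing,

$$\gamma Q_0\le\mathcal H(\lambda Y)\le\lambda^2\mathcal H(Y).$$

Equality in the second inequality forces $g=1$ on the range of fields involved. In that case $\mathcal H(Y)=\frac12\|Y\|^2\ge\frac12\omega_0Q(Y)>\gamma Q(Y)$ by Step 1. This proves the claim.

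*Step 3: minimizing sequences do not spread out.* Let $U_n$ be a minimizing sequence. It is bounded. By Ekeland's principle [19], after changing it by $o(1)$ in norm, we may assume that

$$\Pi V_n-\Omega_nL^{-1}U_n\to0,\qquad V_n=\nabla\mathcal H(U_n), \tag{24}$$

with $\Omega_n$ bounded.

The Legendre transform of $W$ is at most $\frac12|\zeta|^2+C|\zeta|^4$. Hence, for every $Y$ with first component $Y_1\in L^4$,

$$\mathcal H(U_n)\ge(U_n,Y)-\tfrac12\|Y\|^2-C\int|Y_1|^4dx .$$

Choose $Y=Y_n=\omega_0L^{-1}\Pi_+U_n$, where $\Pi_+$ projects on the positive spectrum. Then $\|Y_n\|^2\le(U_n,Y_n)$ and $(U_n,Y_n)\ge\omega_0Q_0$, so

$$\mathcal H(U_n)\ge\tfrac12\omega_0Q_0-C\int|Y_{n,1}|^4dx .$$

By Step 1 the integral stays away from zero. As $Y_{n,1}$ is bounded in $H^1$, its maximum modulus also stays away from zero. Translate by whole periods so that the maximum lies in $[0,d]$. A subsequence then converges weakly, $U_n\rightharpoonup U$, and $U\ne0$.

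*Step 4: compactness.* By Eq. (24), $V_n=\Omega_nL^{-1}U_n+(1-\Pi)V_n+o(1)$. The first two terms are bounded in the domain of $L$, so their first components are bounded in $H^1$. Along a subsequence, $E_n$ and hence $D_n$ converge almost everywhere. The Brezis–Lieb lemma [20] applied to $W$, and weak convergence applied to the quadratic terms, give

$$\mathcal H(U_n)=\mathcal H(U)+\mathcal H(U_n-U)+o(1),\qquad Q(U_n-U)\to Q_0-Q(U).$$

If $Q(U)<Q_0$, Eqs. (22) and (23) yield

$$\gamma Q_0>\gamma\max(Q(U),0)+\gamma\min(Q_0-Q(U),Q_0)=\gamma Q_0,$$

which is impossible. So $Q(U)\ge Q_0$ and $\mathcal H(U)\ge\gamma Q_0$. It follows that $\mathcal H(U_n-U)\to0$. Thus $U_n\to U$ in norm and $U\in\mathcal M$.

*Step 5: the solitons and their stability.* A minimizer satisfies $\Pi V=\Omega L^{-1}U$. Hence $V$ lies in the domain of $L$ and $LV=\Omega U$, so $e^{-i\Omega t}U$ solves Eq. (1). Since $g$ is positive and nonincreasing,

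$$0<\Omega Q_0=(V,U)\le2\mathcal H(U)<\omega_0Q_0 .$$

For an admissible solution, Jensen's inequality and weak lower semicontinuity give $\mathcal H(U(t))\le\mathcal H(U(0))$ for all $t$, and $Q$ is constant. If stability failed, there would be admissible solutions with $\mathrm{dist}(U_n(0),\mathcal M)\to0$ and times $t_n$ with $\mathrm{dist}(U_n(t_n),\mathcal M)\ge\epsilon$. Multiplied by factors tending to one, the $U_n(t_n)$ would form a minimizing sequence. By Steps 3 and 4, a subsequence of its translates converges to a point of $\mathcal M$. This is a contradiction, because $\mathcal M$ is invariant under translation by periods. ∎

## 6. Conclusions.

The envelope function approach for the ENG–MNG crystal has been derived from the time-dependent Maxwell equations with a bound on its error. Its parameters at the edges of the zero-$\phi$ gap are given by Eqs. (11) and (14) for arbitrary unequal widths. The equivalent medium is left-handed only at the lower edge, and both types of layer contribute to the nonlinear coefficient with the sign of their own Kerr coefficient. For a circularly polarized carrier the description survives shocks and all sufficiently small perturbations of finite energy that respect the London relations. In the lowest gap, the family of least-energy solitons is stable for all time.

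The results concern an infinite lossless crystal, and the bistability of a finite stack has not been treated. For plane polarization, the statement about weak solutions assumes an amplitude bound. For solitons in the zero-$\phi$ gap we have proved persistence up to times of order $s^{-2}|\ln s|$, and their stability for all time remains open.
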